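\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\CMT}{\mathbf{CMT}}
\newcommand{\cMet}{\mathbf{cMet}_1}
\newcommand{\Sub}{\mathrm{Sub}}

\title{A topos of sequences for continuous logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and direct proof of the theorem of Figueroa and van den Berg that their hyperdoctrine for continuous logic embeds into the subobject hyperdoctrine of a Grothendieck topos. Our site consists of the infinite sets of natural numbers and the injections between them. A metric space is sent to its sheaf of sequences, and a predicate to the subsheaf of sequences along which it tends to zero. The argument needs no bound on the size of the metric spaces.
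\end{abstract}

\maketitle

\section{Introduction}

In continuous first-order logic \cite{BU} a formula takes its values in $[0,1]$, with $0$ standing for truth, and depends in a uniformly continuous way on variables ranging over complete metric spaces. Figueroa and van den Berg \cite{FB} found a preorder on such formulas which turns this semantics into a hyperdoctrine $\CMT$. Their main theorem says that $\CMT$, restricted to the spaces in a Grothendieck universe, embeds into the subobject hyperdoctrine of a Grothendieck topos.

Their proof, which is the only one we are aware of, passes through several intermediate structures. They introduce a second hyperdoctrine $\mathbf{U}$ and form its category of partial equivalence relations. They show that this category is coherent, using an exactness theorem of Maietti and Rosolini and a third hyperdoctrine of strict relations, and they embed $\CMT$ into its subobjects. Finally, they make the category small by means of a universe, take sheaves for the coherent topology, and adapt two results of Butz and Johnstone on the Yoneda embedding.

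In this paper we write down a topos and an embedding directly. We start from an observation made in passing in \cite{FB}: one predicate entails another precisely when the second tends to zero along every sequence along which the first does. We therefore replace each space by its sequences, identified when their distance tends to zero. Equality is then preserved by definition, the quantifiers are preserved because one can choose approximate witnesses term by term, and disjunction is preserved because one can cut a sequence in two. Fullness is a diagonal argument. We use no result from \cite{FB}, and from topos theory we need only that sheaves on a small site form a Grothendieck topos. Since our site does not depend on the spaces, we obtain an embedding of the whole of $\CMT$, without a universe. (The description of complete metric spaces as equivalence relations over $\mathbf{U}$ is a separate result of \cite{FB}, which we neither need nor reprove.)

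The ingredients have a history. Toposes built from sequences go back to Johnstone's topological topos \cite{J79} and Lawvere's bornological topos (see \cite{EL}); a sequential theory for proper maps is developed in \cite{EGM}. Our site is a variant of Lawvere's, which consists of countable sets covered by finite partitions. It is also close to the part of Moerdijk's site of filters \cite{M} formed by the cofinite filters. Sequences up to vanishing distance are the reduced powers of continuous model theory \cite{L}, and we handle the quantifiers as in the usual proof of \L o\'s's theorem. The first step of our fullness proof, which obtains a limit from invariance under reindexing, is an elementary form of a device from the classification of $C^*$-algebras \cite{G}. Completeness plays a similar role in a descent property of reduced products due to Saadia and Tarantino \cite[Proposition 2.1.10]{ST}.

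\section*{Notation}

\begin{itemize}
\item An \emph{index set} is an infinite subset of $\N$. A \emph{sequence} in a set $X$ is a function $x \in X^I$ on some index set $I$, and its values are written $x_i$.
\item For $r \in [0,1]^I$ we write $r_i \to 0$ if for each $\varepsilon > 0$ there are only finitely many $i \in I$ with $r_i > \varepsilon$.
\item The constant sequence on $\N$ with value $a$ is denoted by $\overline{a}$.
\item Infima and suprema are taken in $[0,1]$, so that $\inf \emptyset = 1$ and $\sup \emptyset = 0$.
\end{itemize}

\section{Metric spaces and their hyperdoctrine}

This section collects the definitions from \cite{FB} that are needed to state the theorem, together with one lemma about sequences.

\subsection{The hyperdoctrine $\CMT$}
The objects of the category $\cMet$ are the complete metric spaces, possibly empty, in which all distances are at most $1$, and its morphisms are the uniformly continuous maps. Finite products are cartesian products with the maximum metric.

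\begin{defi}
For functions $\alpha, \beta: X \to [0,1]$ on a set $X$, let $\alpha \sq \beta$ mean
\[ (\forall \varepsilon > 0) \, (\exists \delta > 0) \, (\forall a \in X) \ \big( \, \alpha(a) \leq \delta \Rightarrow \beta(a) \leq \varepsilon \, \big). \]
For $X$ in $\cMet$, let $\CMT(X)$ be the set of uniformly continuous functions $X \to [0,1]$, preordered by $\sq$. Its elements are called \emph{predicates}, and a morphism $f$ acts on them by $f^*\alpha = \alpha \circ f$.
\end{defi}

The logical operations of $\CMT$ are
\[ \top = 0, \quad \bot = 1, \quad \alpha \wedge \beta = \max(\alpha,\beta), \quad \alpha \vee \beta = \min(\alpha,\beta), \quad Eq_X = d_X, \]
and, for a projection $\pi: X \times Y \to X$ and a predicate $\gamma$ on $X \times Y$,
\[ (\exists_\pi \gamma)(a) = \inf_{b \in Y} \gamma(a,b), \qquad (\forall_\pi \gamma)(a) = \sup_{b \in Y} \gamma(a,b). \]
All these functions are uniformly continuous. For the last two, note that if $\gamma(a,-)$ and $\gamma(a',-)$ differ everywhere by at most $\varepsilon$, then so do their infima and their suprema.

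The subobject hyperdoctrine $\Sub_\E$ of a topos $\E$ has operations of the same kind: each $\Sub_\E(F)$ is a distributive lattice, $f^*$ is pullback, $Eq_F$ is the diagonal, and $\exists_\pi$ and $\forall_\pi$ are the left and right adjoints of $\pi^*$. In the terminology of \cite{FB}, both are \emph{universally coherent hyperdoctrines}, and the notion of embedding between them reads as follows.

\begin{defi}\label{embedding}
An \emph{embedding} $\CMT \to \Sub_\E$ consists of
\begin{enumerate}
\item a full and faithful functor $S: \cMet \to \E$ preserving finite products, and
\item maps $\eta_X: \CMT(X) \to \Sub_\E(SX)$, natural in $X$, which preserve and reflect the order and preserve $\top$, $\bot$, $\wedge$, $\vee$, $Eq$, $\exists_\pi$ and $\forall_\pi$.
\end{enumerate}
In (2) we identify $S(X \times Y)$ with $SX \times SY$.
\end{defi}

\subsection{Sequences}
For sequences $x, x' \in X^I$ in a metric space we write $x \sim x'$ if $d(x_i,x'_i) \to 0$. This is an equivalence relation, and we denote the class of $x$ by $[x]$. Observe that for $x \in X^\N$ we have $x \sim \overline{a}$ precisely when $x$ converges to $a$.

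Part (1) of the next lemma is the observation from \cite{FB} mentioned in the introduction, and part (2) is classical.

\begin{lemm}\label{sequences}\leavevmode
\begin{enumerate}
\item For $\alpha, \beta: X \to [0,1]$ we have $\alpha \sq \beta$ if and only if $\alpha(x_i) \to 0$ implies $\beta(x_i) \to 0$ for all sequences $x$ in $X$.
\item A function $f: X \to Y$ between objects of $\cMet$ is uniformly continuous if and only if $x \sim x'$ implies $f \circ x \sim f \circ x'$ for all sequences $x, x'$ in $X$.
\end{enumerate}
In both cases it suffices to test the sequences indexed by $\N$.
\end{lemm}

\begin{proof}
If $\alpha \sq \beta$, then for each $\varepsilon > 0$ the set $\{ i : \beta(x_i) > \varepsilon \}$ is contained in $\{ i : \alpha(x_i) > \delta \}$ for some $\delta > 0$. If $\alpha \not\sq \beta$, then there are $\varepsilon > 0$ and points $x_n$ with $\alpha(x_n) \leq 2^{-n}$ and $\beta(x_n) > \varepsilon$ for all $n \in \N$. This proves (1), and (2) is the special case $\alpha = d_X$, $\beta = d_Y \circ (f \times f)$.
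\end{proof}

\section{A topos of sequences}

In this section we define the topos and construct the functor required by part (1) of Definition \ref{embedding}.

\subsection{The site}

\begin{defi}
Let $\I$ be the category of index sets and injective functions. A \emph{cover} of an index set $I$ is a finite family $I_1, \ldots, I_k$ of pairwise disjoint infinite subsets of $I$ whose union contains all but finitely many elements of $I$; in particular, $k \geq 1$. A presheaf $F$ on $\I$ is a \emph{sheaf} if for each cover the restriction map
\[ F(I) \to F(I_1) \times \cdots \times F(I_k) \]
is bijective. From now on $\E$ denotes the category of sheaves and natural transformations.
\end{defi}

Recall that a \emph{coverage} on a small category specifies covering families of morphisms, subject to one axiom: if $(f_l)_l$ covers $I$ and $u: J \to I$ is a morphism, then $J$ has a covering family $(g_m)_m$ such that each $u \circ g_m$ factors through some $f_l$. The presheaves in which compatible elements over any covering family have a unique amalgamation form a Grothendieck topos, whose limits are computed objectwise \cite[Sections C2.1 and C2.2]{J02}.

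\begin{prop}\label{topos}
The category $\E$ is a Grothendieck topos, with limits computed objectwise.
\end{prop}

\begin{proof}
If $I_1, \ldots, I_k$ cover $I$ and $u: J \to I$ is injective, then the infinite sets among the $u^{-1}(I_l)$ cover $J$. So the covers, regarded as families of inclusions, form a coverage. These inclusions are monic and no morphism factors through two members of a cover, so every element of $F(I_1) \times \cdots \times F(I_k)$ is a compatible family. Hence our sheaves are the sheaves for this coverage.
\end{proof}

The subobjects of a sheaf $F$ are therefore its subsheaves. These are the subpresheaves $A$ such that an element of $F(I)$ lies in $A(I)$ as soon as its restrictions to the members of some cover lie in $A$.

\subsection{From metric spaces to sheaves}

\begin{defi}
For $X$ in $\cMet$ put $SX(I) = X^I/{\sim}$, and let an injection $u: J \to I$ act by $[x] \mapsto [x \circ u]$. For $f: X \to Y$ in $\cMet$ put $Sf[x] = [f \circ x]$.
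\end{defi}

The action of $u$ is well defined because preimages of finite sets under $u$ are finite, and $Sf$ is well defined by Lemma \ref{sequences}(2).

\begin{prop}\label{products}
This defines a functor $S: \cMet \to \E$ which preserves finite products.
\end{prop}

\begin{proof}
Let $I_1, \ldots, I_k$ cover $I$. Sequences in $X$ indexed by $I_1, \ldots, I_k$ can be merged into one indexed by $I$, by repeating any one of their terms in the finitely many remaining places. Moreover, two sequences indexed by $I$ which are equivalent on each $I_l$ are equivalent, as a finite union of finite sets is finite. So $SX$ is a sheaf. Functoriality is clear. The one-point space has just one sequence on each index set, and two sequences in $X \times Y$ are equivalent precisely when they are so in both coordinates. Hence $S$ preserves finite products.
\end{proof}

\begin{prop}\label{full}
The functor $S$ is full and faithful.
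\end{prop}

\begin{proof}
The class $Sf[\overline{a}] = [\overline{f(a)}]$ determines $f(a)$, so $S$ is faithful. For fullness, let $\theta: SX \to SY$ be a natural transformation. All sequences in this proof are indexed by $\N$. For each injection $u: \N \to \N$, naturality says that
\begin{equation}\label{natural}
\theta[x] = [y] \quad \text{implies} \quad \theta[x \circ u] = [y \circ u].
\end{equation}

First we define a function $f: X \to Y$. Let $a \in X$ and write $\theta[\overline{a}] = [y]$. Since $\overline{a} \circ u = \overline{a}$, it follows from \eqref{natural} that $y \circ u \sim y$ for every injection $u$. If $y$ were not Cauchy, there would be an $\varepsilon > 0$ and strictly increasing $u, v: \N \to \N$ with $d(y_{u(n)}, y_{v(n)}) > \varepsilon$ for all $n$, contradicting $y \circ u \sim y \sim y \circ v$. As $Y$ is complete, $y$ has a limit $f(a)$, and so
\begin{equation}\label{constants}
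\theta[\overline{a}] = [\overline{f(a)}].
\end{equation}

Next we show that $\theta[x] = [f \circ x]$ for every sequence $x$. We do this by repeating each term of $x$ infinitely often: fix a bijection $p: \N \times \N \to \N$, put $z_{p(n,m)} = x_n$, and write $\theta[z] = [w]$. For each $n$ we have $z \circ p(n,-) = \overline{x_n}$, so by \eqref{natural} and \eqref{constants} the sequence $w \circ p(n,-)$ converges to $f(x_n)$. Choose $m_n$ such that
\[ d(w_{p(n,m_n)}, f(x_n)) \leq 2^{-n}. \]
The injection $u(n) = p(n,m_n)$ then satisfies $z \circ u = x$ and $w \circ u \sim f \circ x$. By \eqref{natural},
\[ \theta[x] = \theta[z \circ u] = [w \circ u] = [f \circ x]. \]

It follows that $x \sim x'$ implies $f \circ x \sim f \circ x'$, so $f$ is uniformly continuous by Lemma \ref{sequences}(2). The natural transformations $\theta$ and $Sf$ agree at $\N$, and every object of $\I$ is isomorphic to $\N$. Therefore $\theta = Sf$.
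\end{proof}

\section{Embedding $\CMT$}

It remains to deal with the predicates. A predicate $\alpha$ on $X$ is itself a morphism $X \to [0,1]$ in $\cMet$, and so is the constant function $0$. We can therefore apply $S$ to both.

\begin{defi}
For $\alpha \in \CMT(X)$ let $\eta_X(\alpha)$, or simply $\eta(\alpha)$, be the equaliser of $S\alpha$ and $S0$. It is the subsheaf of $SX$ given by
\[ \eta(\alpha)(I) = \{ \, [x] \in SX(I) \, : \, \alpha(x_i) \to 0 \, \}. \]
\end{defi}

\begin{prop}\label{connectives}
The maps $\eta_X$ are natural in $X$, preserve and reflect the order, and preserve $\top$, $\bot$, $\wedge$, $\vee$ and $Eq$.
\end{prop}

\begin{proof}
Both $\eta(f^*\alpha)$ and $(Sf)^*\eta(\alpha)$ consist of the classes $[x]$ with $\alpha(f(x_i)) \to 0$, which gives naturality. Lemma \ref{sequences}(1) says that $\alpha \sq \beta$ if and only if $\eta(\alpha) \subseteq \eta(\beta)$. Directly from the definitions, $\eta(0) = SX$, $\eta(1)$ is empty, $\eta(\max(\alpha,\beta)) = \eta(\alpha) \cap \eta(\beta)$, and $\eta(d_X)$ is the diagonal of $SX$.

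For joins, note that $\eta(\min(\alpha,\beta))$ contains $\eta(\alpha)$ and $\eta(\beta)$. Let $A$ be any subsheaf of $SX$ containing both, and let $[x] \in \eta(\min(\alpha,\beta))(I)$. The infinite sets among
\[ \{ i \in I : \alpha(x_i) \leq \beta(x_i) \} \quad \text{and} \quad \{ i \in I : \alpha(x_i) > \beta(x_i) \} \]
form a cover of $I$, and the restriction of $[x]$ to each member of this cover lies in $\eta(\alpha)$ or in $\eta(\beta)$. Hence $[x] \in A(I)$, and $\eta(\min(\alpha,\beta))$ is the join of $\eta(\alpha)$ and $\eta(\beta)$.
\end{proof}

\begin{prop}\label{quantifiers}
For each projection $\pi: X \times Y \to X$ and each $\gamma \in \CMT(X \times Y)$ we have $\eta(\exists_\pi \gamma) = \exists_{S\pi} \, \eta(\gamma)$ and $\eta(\forall_\pi \gamma) = \forall_{S\pi} \, \eta(\gamma)$.
\end{prop}

\begin{proof}
We claim that for every $x \in X^I$
\begin{align*}
\inf_{b \in Y} \gamma(x_i,b) \to 0 \quad &\iff \quad \gamma(x_i,y_i) \to 0 \text{ for some } y \in Y^I, \\
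\sup_{b \in Y} \gamma(x_i,b) \to 0 \quad &\iff \quad \gamma(x_i,y_i) \to 0 \text{ for all } y \in Y^I.
\end{align*}
If $Y$ is empty, both sides of the first line are false and both sides of the second are true. Otherwise, one implication in each line holds because $\gamma(x_i,y_i)$ lies between the infimum and the supremum. For the other, choose $y_i$ so that $\gamma(x_i,y_i)$ is within $2^{-i}$ of the infimum or the supremum, respectively.

If $A$ is a subsheaf of $SX$, then $(S\pi)^*A$ consists of the pairs $([x],[y])$ with $[x]$ in $A$. So the claim gives
\begin{align*}
\eta(\exists_\pi \gamma) \subseteq A \quad &\iff \quad \eta(\gamma) \subseteq (S\pi)^*A, \\
A \subseteq \eta(\forall_\pi \gamma) \quad &\iff \quad (S\pi)^*A \subseteq \eta(\gamma).
\end{align*}
These are the properties that define $\exists_{S\pi} \, \eta(\gamma)$ and $\forall_{S\pi} \, \eta(\gamma)$.
\end{proof}

\begin{theo}\label{main}
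The pair $(S,\eta)$ is an embedding of $\CMT$ into the subobject hyperdoctrine of the Grothendieck topos $\E$.
\end{theo}

\begin{proof}
By Proposition \ref{topos}, $\E$ is a Grothendieck topos. Part (1) of Definition \ref{embedding} holds by Propositions \ref{products} and \ref{full}, and part (2) by Propositions \ref{connectives} and \ref{quantifiers}.
\end{proof}

The hyperdoctrine $\CMT^t$ in the main theorem of \cite{FB} is the restriction of $\CMT$ to the spaces in a fixed universe. These form a full subcategory of $\cMet$ closed under finite products, so restricting $(S,\eta)$ yields that theorem.

\begin{rema}
We have not used that $\CMT$ satisfies the axioms of a universally coherent hyperdoctrine, and the argument in fact reproves this. The lattice laws, the adjunctions, the laws of equality and the Frobenius and Beck--Chevalley conditions all hold in $\Sub_\E$. They pass to $\CMT$ because $\eta$ preserves the operations and preserves and reflects the order. For Beck--Chevalley one also uses that a product-preserving functor preserves pullbacks of projections.
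\end{rema}

\begin{rema}
One cannot simplify further by doing without sheaves: there is no embedding $(S',\eta')$ of $\CMT$ into the subobjects of a presheaf topos. Indeed, let $2 = \{e_0,e_1\}$ carry the discrete metric. The predicates $d(-,e_0)$ and $d(-,e_1)$ are complementary, hence so are the two points $S'e_0, S'e_1: 1 \to S'2$, and $S'2 \cong 1+1$. If $C$ is Cantor space, the complemented subobjects of $S'C$ then correspond to the continuous maps $C \to 2$, which form a countably infinite set. But the complemented subobjects of a presheaf correspond to the sets of its connected components, and no power set is countably infinite.
\end{rema}

\section{Questions and directions for future research}

We have embedded $\CMT$ into a topos whose site makes no reference to metric spaces. We have not compared this topos with the one constructed in \cite{FB}, and it would be interesting to know how the two are related. In particular, both interpret an implication between predicates, which is not available in $\CMT$ itself. Do they validate the same first-order formulas?

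Figueroa and van den Berg also propose a Lipschitz version of their hyperdoctrine, in which $\alpha$ entails $\beta$ when $\beta \leq K\alpha$ for some constant $K$. Our proof rests on the fact that $\sq$ can be tested on sequences. Does the Lipschitz version admit a similar treatment, with index sets that carry a rate of convergence?

\end{document}
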